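# The Critical Number of Colors Without Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many colors are needed for the leading large $N_c$ $\pi\pi$ amplitude to obey the unitarity bound when the entire tower of mesons is kept. For massless pions we prove analytically that, below the first scalar, the $I=J=0$ wave is at least $0.515$ of its current algebra value up to the $\rho$ mass, and at least $0.384$ of it up to 995 MeV. The only numerical inputs are $F_\pi$ and $m_\rho$. Without a light scalar, unitarity up to the $\rho$ mass therefore requires $N_c\geq5$, which is optimal, and unitarity up to 1 GeV requires $N_c\geq6$, whatever the other masses, spins and couplings may be. If the $\rho$, with its usual coupling, is the only state below 1.2 GeV, unitarity up to that energy requires $N_c\geq7$. This excludes the value 6 allowed by the truncated amplitude. For three colors every scalar-free amplitude has violated the bound by 647 MeV.

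## I. Introduction

At leading order in $1/N_c$, meson scattering is a sum of tree diagrams with infinitely many resonances [1]. The amplitude scales as $1/N_c$ while the unitarity bound stays fixed, so at a given energy this description can hold only if there are enough colors. How many are enough, and does the answer depend on mesons that have not been measured?

Harada, Sannino and Schechter (HSS) [2] answered the first question for the amplitude made of current algebra and $\rho$ exchange. They found that its $I=J=0$ wave obeys $|R^0_0|\leq1/2$ to beyond 1 GeV when $N_c\geq6$, for both zero and physical pion mass. For smaller $N_c$ they inferred that a light scalar is needed. All other mesons were dropped, although their exchange is of the same order in $1/N_c$ and can have either sign. It was thus left open whether a suitable tower could replace the scalar.

The $N_c$ dependence has since been studied in other counting schemes [3], in unitarized chiral perturbation theory [4] and in a numerical gauge theory bootstrap [5]. Chiral sum rules limit the scalar mass if the vector and axial spectra are truncated [6].

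The complete tower is the subject of the large $N_c$ bootstrap of Albert and Rastelli [7], which builds on Ref. [8]. That program has bounded low energy constants and resonance couplings [7,9,10], constructed amplitudes filling most of the allowed regions [11,12], and included the pion mass [13]. Closest to our question is Ref. [11], where the upper unitarity limit is imposed numerically to constrain low energy constants. We know of no tower-independent bound on the real part of a physical partial wave in the resonance region, and this is what the argument of HSS requires.

We derive such a bound here. The framework is that of Ref. [7]. The main tool is a dispersion relation on hyperbolas [14], in its two-channel symmetric form [15], and we smear its sum rules in the spirit of Ref. [16]. The new ingredients are a particular smearing and a proof that it works for all masses and spins.

Section II gives the bound and the critical numbers of colors. Section III draws the consequences for the sigma. The inequality on which both rest is proved in the Appendix.

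## II. Keeping the whole tower in $\pi\pi$ scattering

We take two massless flavors. At leading order the conventional amplitude is

$$A(s,t,u)=\frac{M(s,t)+M(s,u)-M(t,u)}{F_\pi^2}.\tag{1}$$

As in Ref. [2], $F_\pi=131\sqrt{N_c/3}$ MeV, while $M$ and the $\rho$ mass $m=771$ MeV do not depend on $N_c$. We call $M$ *planar* if it has the following properties.

1. It is symmetric and meromorphic. Its only singularities are simple poles at $s=\mu_n$ and $u=\mu_n$, with $\mu_n\geq m^2$.
2. A meson of spin $J_n$ contributes the pole $x_n\mu_n^2P_{J_n}(1+2u/\mu_n)/(\mu_n-s)$, with $x_n\geq0$. Several spins may share a mass.
3. Near the origin, $M=s+u+\alpha(s+u)^2+\beta su+\dots$, with $\alpha$ and $\beta$ unspecified.
4. Away from the poles, $M(s,u)/s\to0$ as $|s|\to\infty$, uniformly for $u$ in a complex neighborhood of any given $u_0\leq0$.

The last property says that the leading meson trajectory has intercept below one. The uniformity is needed to follow the hyperbolas used below.

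The $I=J=0$ projection of Eq. (1) is

$$R^0_0(s)=\frac{s\,\xi(s)}{8\pi F_\pi^2},\qquad s\,\xi=\tfrac32M_d-\tfrac14M_e .\tag{2}$$

Here $M_d$ and $M_e$ are the averages of $M(s,t)$ and $M(t,u)$ over $-s\leq t\leq0$, with $u=-s-t$. Current algebra gives $\xi=1$. The criterion $|R_0^0|\leq1/2$ of HSS reads

$$N_c\geq N_0\,\frac{s}{m^2}\,|\xi(s)|,\qquad N_0=\frac{3m^2}{4\pi(131\ {\rm MeV})^2}\simeq8.2695 .\tag{3}$$

Adding a single vector meson of squared mass $\mu$ gives the truncated amplitude

$$M_\rho=s+u+x\left[\frac{\mu(\mu+2u)}{\mu-s}+\frac{\mu(\mu+2s)}{\mu-u}-2\mu-3(s+u)\right].\tag{4}$$

For $\mu=m^2$ and $x=g_{\rho\pi\pi}^2F_\pi^2/4m^2=0.529$ this is the amplitude of HSS. It has $\beta=2x/\mu$ and $\xi=1+x\psi(s/\mu)$, where

$$\psi(z)=-3+2\int_0^1\frac{(2-y)\,dy}{1+zy}=-3-\frac2z+\frac{2(1+2z)}{z^2}\ln(1+z).\tag{5}$$

It does not satisfy property 4.

We now show that the following bounds hold for the untruncated amplitude.

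**Theorem.** *Let $M$ be planar, with no spin zero pole at or below $s$. Then*

$$\xi(s)\geq\tfrac{116}{225}>0.515\qquad(0<s\leq m^2),\tag{6}$$

$$\xi(s)\geq0.384\qquad(0<s\leq\tfrac53m^2).\tag{7}$$

*If $s>m^2$ and the only pole at or below $s$ has spin one, mass $m$ and weight $x$, then*

$$\xi(s)\geq\tfrac{116}{225}+x\left[\Phi_1(s/m^2)+\tfrac1{25}\right],\tag{8}$$

*with $\Phi_1$ given by Eq. (18) at $\nu=9/5$.*

In Eq. (7), any number of non-scalar mesons may lie between $m$ and $\sqrt s$.

To prove this, restrict $M$ to the hyperbola $su=-q(s+u)$, with $q\geq0$. By symmetry it is there a meromorphic function of $w=s+u$. Its poles are the zeros of
$$(\mu_n-s)(\mu_n-u)=\mu_n^2-(\mu_n+q)w .$$
At such a pole the scattering angle is physical, $\cos\theta=(\mu_n-q)/(\mu_n+q)$. As $w\to\infty$ one Mandelstam variable tends to $-q$, so $M/w\to0$. Cauchy's theorem gives the known representation [15]

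$$\frac Mw=\sum_n\frac{x_n\,\mu_n^2\,W_{J_n}(q/\mu_n)}{\mu_n^2-(\mu_n+q)w},\qquad W_J(v)=(1+2v)P_J\!\left(\frac{1-v}{1+v}\right).\tag{9}$$

Setting $w=0$ and using property 3,

$$\sum_nx_nW_{J_n}(q/\mu_n)=1-\beta q .\tag{10}$$

In particular $\sum_n x_n=1$, which is the Adler–Weisberger sum rule. Since $|W_J(v)|\leq1+2v$, the sums converge absolutely.

Equation (10) can be rearranged as
$$\sum_nx_n\Big(1+\frac{2q}{\mu_n}\Big)\frac{1-P_{J_n}}{q}=\beta+2\sum_n\frac{x_n}{\mu_n}.$$
Every term on the left is non-negative, so Fatou's lemma at $q\to0$ yields

$$\sum_nx_n\,\frac{J_n(J_n+1)-2}{\mu_n}\leq\beta .\tag{11}$$

Subtracting Eq. (10) from Eq. (9) gives

$$M=w(1-\beta q)+\sum_nx_nW_{J_n}(q/\mu_n)\,\frac{(\mu_n+q)w^2}{\mu_n^2-(\mu_n+q)w}.\tag{12}$$

Now choose units with $s=1$ and write $z_n=1/\mu_n$. We may assume $z_n\neq1$, because the S wave is continuous across poles of nonzero spin.

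In $M_d$ put $t=-q/(1+q)$. Then $w=1/(1+q)$ and the measure is $dq/(1+q)^2$, with $0\leq q<\infty$. In $M_e$ we have $w=-1$ and $q=tu=(1-\zeta^2)/4$, with $\zeta$ uniform on $[0,1]$. We denote the latter average by $\langle\cdots\rangle$. Inserting Eq. (12) in Eq. (2),

$$\xi=1-\tfrac{19}{24}\beta+\sum_nx_n\left[\tfrac32\delta_{J_n}(z_n)-\tfrac14e_{J_n}(z_n)\right],\tag{13}$$

where, with $\kappa=z/(1+z)$ and $v=qz$,

$$\delta_J=\int_0^\infty\frac{z(1+v)W_J(v)\,dq}{(1-z)(1+q)^3(1+q+v)},\qquad e_J=\kappa\left\langle\frac{(1+v)W_J(v)}{1+\kappa v}\right\rangle .\tag{14}$$

The bound on $|W_J|$ justifies interchanging sums and integrals, here and below.

It remains to remove the unknown $\beta$. Split its coefficient as $-\frac{19}{24}=\frac1{120}-\frac45$. For the first part use Eq. (11). For the second, integrate Eq. (10) against $H(q)=\frac{8\nu}{5}(q+\nu)^{-3}$, with $\nu>0$:

$$\frac{4}{5\nu}-\frac45\beta=\sum_nx_nh_{J_n}(z_n),\qquad h_J(z)=\int_0^\infty H(q)W_J(qz)\,dq .\tag{15}$$

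The result is

$$\xi\geq1-\frac4{5\nu}+\sum_nx_n\Phi_{J_n}(z_n),\tag{16}$$

$$\Phi_J=\tfrac32\delta_J-\tfrac14e_J+h_J+\frac{J(J+1)-2}{120}\,z .\tag{17}$$

For spin one this has a closed form. On each hyperbola the amplitude (4) is rational in $w$ and grows at most linearly. It therefore obeys Eqs. (12) and (13) with a single term. Comparison with Eq. (5) gives $\frac32\delta_1-\frac14e_1=\psi+\frac{19}{12}z$. Using also $W_1=3-2v-2/(1+v)$, we find for every $z$

$$\Phi_1=\psi(z)-\frac z{60}+\frac4{5\nu}\left[3-2Y(\nu z)\right],\tag{18}$$

$$Y(r)=\int_0^\infty\frac{2\,dq}{(1+q)^3(1+rq)}=\frac{2r^2\ln r}{(r-1)^3}-\frac{3r-1}{(r-1)^2}.$$

The Appendix proves the following.

**Lemma.** *Let either $\nu=9/5$ and $0<z<1$, or $\nu=7/5$ and $0<z\leq5/3$ with $z\neq1$. If $J=0$, assume $z<1$. Then $\Phi_J\geq-1/25$, except for $J=1$ and $\nu=7/5$, where $\Phi_1\geq-0.0445$.*

Since $\sum_n x_n=1$, Eq. (16) with $\nu=9/5$ gives $\xi\geq\frac59-\frac1{25}$, which is Eq. (6). With $\nu=7/5$ it gives $\xi\geq\frac37-0.0445$, which implies Eq. (7). Keeping the $\rho$ term explicit at $\nu=9/5$ gives Eq. (8). This proves the theorem. ∎

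We turn to the number of colors. Let $N_*(E)$ be the infimum of the real values of $N_c$ for which some planar amplitude, with no scalar up to the energy $E$, obeys Eq. (3) for all $s\leq E^2$. Equations (6) and (7), taken at their end points, give $N_*(m)>4.26$ and $N_*(1\ {\rm GeV})>5.29$.

One might wonder how much has been lost in these estimates. Consider the scalar-free $su$ amplitude of Refs. [7–9]. In units with $m=1$,

$$M=\frac{s+u+\beta su}{(1-s)(1-u)},\qquad \gamma\equiv1+\beta=\frac{\ln2}{1-\ln2}.\tag{19}$$

Its residue at $s=1$ is proportional to $-\gamma+2(1+\gamma)/(3-\cos\theta)$. The Legendre coefficients are positive for $J\geq1$ and the one for $J=0$ vanishes, so the amplitude is planar. Its spectrum is unrealistic, but it tests our hypotheses. Direct integration gives

$$M_d=s\int_0^1\frac{y(\gamma-y)\,dy}{(1+y)(1+sy)} .$$

This increases with $s$. It is below $0.3226$ at $s=1$ and below $0.4461$ at $s=1.7$, which is above 1 GeV. On the same range,

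$$0<-M_e=\left\langle\frac{s-\beta tu}{1+s+tu}\right\rangle\leq\frac{s-\beta s^2/6}{1+s}<0.42 .$$

Hence $0<s\xi<0.589$ for $s\leq1$ and $0<s\xi<0.775$ for $s\leq1.7$. Altogether,

$$4.26<N_*(m)<4.88,\qquad 5.29<N_*(1\ {\rm GeV})<6.41 .\tag{20}$$

The critical integer at the $\rho$ mass is therefore exactly 5, and at 1 GeV it is 6 or 7. The lower bounds persist when other channels are included, since these only add conditions. The upper bounds refer to the $I=J=0$ criterion. No finite $N_c$ can suffice for *every* tower, because a scalar just above $E$ makes $R_0^0(E^2)$ arbitrarily large.

Finally, suppose that the $\rho$ is the only low-lying meson, which is the situation HSS had in mind. Equation (8) and the truncated amplitude then compare as follows.

| $s/m^2$ | $\sqrt s$ | lower bound on $\xi$ | bound at $x=0.529$ | truncated $\xi$ |
|---|---|---|---|---|
| $5/3$ | 995 MeV | $0.5155-0.2138\,x$ | 0.402 | 0.397 |
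| $12/5$ | 1194 MeV | $0.5155-0.3976\,x$ | 0.305 | 0.276 |

The truncated wave lies below the bound at both energies, so the omitted mesons must increase it. For any $x\leq0.53$ the second row and Eq. (3) require $N_c>6.04$. Thus

$$N_c\geq7\tag{21}$$

is necessary for unitarity up to 1.2 GeV, whereas the truncated amplitude needs only $N_c\geq5.5$ at 1194 MeV. These spectral conditions can be met. The Lovelace–Shapiro amplitude with its lightest scalar removed [9] has $x=1/(\pi-1)\simeq0.47$, and its next level is at $\sqrt3\,m$.

## III. The need for the sigma

HSS estimated the sigma mass as the energy at which $R_0^0$ first reaches $1/2$, and obtained about 580 MeV for three colors. The theorem bounds this energy for every tower. By Eqs. (3), (6) and (7), a planar amplitude with no scalar up to

$$647\ {\rm MeV}\ \ (N_c=3),\qquad747\ {\rm MeV}\ \ (N_c=4),\qquad968\ {\rm MeV}\ \ (N_c=5)\tag{22}$$

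exceeds the unitarity bound at that energy. No choice of vector, tensor or higher spin mesons, and no scalar above that energy, can prevent this.

The strength of the missing state is also bounded. Add light scalars of any mass through the terms
$$x_i\mu_i\left[\frac{s}{\mu_i-s}+\frac{u}{\mu_i-u}\right].$$
Each term has the required Regge behavior and uses up a fraction $x_i$ of the Adler–Weisberger sum rule. Equation (7) applies to the rest of the amplitude, whose slope is $1-\sum_i x_i$. With $z_i=s/\mu_i>1$ and $s\leq5m^2/3$ we obtain

$$\xi\geq0.384-\sum_ix_i\left[0.384+\frac{3}{2(z_i-1)}+\frac{z_i-\ln(1+z_i)}{z_i^2}\right].\tag{23}$$

For three colors at $s=5m^2/3$, Eq. (3) demands $\xi<0.218$, so the sum must be at least $0.166$. A single scalar at 560 MeV, treated as a pole, then needs $x_\sigma>0.13$. This corresponds to a tree level width $3x_\sigma M_\sigma^3/16\pi F_\pi^2$ of at least 80 MeV.

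These inequalities do not fix the quark content of the state. If the planar spectrum has no scalar below 1 GeV, however, the repair for $N_c\leq5$ cannot come from any $q\bar q$ meson. It must be subleading in $1/N_c$, as in the four quark interpretation favored by HSS.

## IV. Conclusions

The need for a light scalar at $N_c\leq5$ is not an effect of truncating the meson spectrum. It follows from chiral symmetry, crossing, positivity and Regge behavior, given only $F_\pi$ and $m_\rho$. The truncated amplitude in fact underestimates the $I=J=0$ wave. When the $\rho$, with its usual coupling, is the only meson below 1.2 GeV, six colors do not suffice up to that energy.

Our results hold for massless pions and use the leading order criterion $|R_0^0|\leq1/2$, with the $N_c$ scaling of Ref. [2]. We have not decided whether the smallest admissible integer at 1 GeV is 6 or 7.

## Appendix: Proof of the lemma

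Set $a=z-1$, $r=\nu z$ and $b=r-1$. Under the hypotheses $r\leq7/3$, $\kappa\leq5/8$, and $z>1$ occurs only for $\nu=7/5$.

**Bounds on $e_J$.** In this average $0\leq v\leq5/12$, $\langle v\rangle=z/6$ and $\langle v^2\rangle=z^2/30$. From $|P_J|\leq1$ and

$$\frac{(1+v)(1+2v)}{1+\kappa v}\leq1+(3-\kappa)v+(1-\kappa)(2-\kappa)v^2$$

we get $e_J\leq(11z+19\kappa+4\kappa^2+\kappa^3)/30$. The right side is concave in $z$, and its tangent at $z=1$ is $5/32+271z/480$. Hence, for all $J$,

$$\tfrac14e_J\leq\tfrac1{25}+0.1412\,z .\tag{A1}$$

For $J=2$,
$$(1+v)W_2=1-3v-4v^2+\frac{6v^3}{1+v}\leq1-3v-2v^2\leq(1-3v)(1+\kappa v),$$
and so

$$\tfrac14e_2\leq\frac{z(2-z)}{8(1+z)}<0.067 .\tag{A2}$$

For $J=3$ put $\omega=1+v$ and
$$p=(1+v)W_3=-20\omega^{-2}+70\omega^{-1}-72+25\omega-2\omega^2 .$$
The function $\omega^4p''=140\omega-120-4\omega^4$ is concave and is positive at $\omega=1$ and $\omega=17/12$. Thus $p$ is convex. The concave function $(1-9v/2)(1+\kappa v)$ equals $p$ at $v=0$. At $v=5/12$ it exceeds $-1.11$, while $p<-1.15$. It therefore lies above $p$ throughout, and

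$$\tfrac14e_3\leq\frac{z(4-3z)}{16(1+z)} .\tag{A3}$$

**Bounds on $\delta_J$ and $h_J$.** With $y=1/(1+qz)$, both quantities take the form $\int_0^1f(y)P_J(2y-1)\,dy$, with

$$f_\delta=\frac{z^4}{(1+ay)^3}\left[\frac1{1+z-y}-\frac1a\right],\qquad f_h=\frac85\,zr\,\frac{2-y}{(1+by)^3}.$$

Rodrigues' formula turns such an integral into $\frac1{J!}\int_0^1f^{(J)}(y)\,y^J(1-y)^Jdy$. We also need, for $c>-1$ and $0\leq k\leq2J+2$,

$$I_J(c,k)\equiv\int_0^1\frac{y^J(1-y)^J}{(1+cy)^k}\,dy\leq\frac{B_J}{(1+c)^{k/2}},\qquad B_J=\frac{J!^2}{(2J+1)!}.\tag{A4}$$

At $k=2J+2$ this is an equality, by Euler's beta integral. For smaller $k$ it follows from Hölder's inequality. Note that $B_2=1/30$, $B_3=1/140$, $B_4=1/630$, and $(J+1)(J+2)B_J\leq1/66$ for $J\geq5$.

For $z<1$ all derivatives of $f_\delta$ are positive, so $\delta_J\geq0$. Keeping only the term with $-1/a$, and using $1+ay\geq z$,

$$\delta_2\geq6z^4|a|\,I_2(a,5)\geq6z^5|a|\,I_2(a,6)=\tfrac15z^2(1-z).\tag{A5}$$

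For $z>1$ put $X=1/(1+ay)$. Partial fractions give

$$f_\delta=\frac{1}{z^2(1+z-y)}+\frac a{z^2}X+aX^2-\frac{z^2(2z-1)}aX^3 .$$

The first term has positive derivatives. The $J$th derivative of the remaining terms, divided by $J!$, is

$$(-a)^JX^{J+3}\left[\frac a{z^2X^2}+\frac{(J+1)a}X-\binom{J+2}2\frac{z^2(2z-1)}a\right].$$

For $J\geq1$ the bracket is negative, since $1/X\leq z$ and $a<z$. Thus $\delta_J\geq0$ for odd $J$. For even $J\geq2$ we keep only the last term and use Eq. (A4) and $2z-1\leq7z/5$:

$$\tfrac32\delta_J\geq-\tfrac{21}{20}(J+1)(J+2)B_J\,z\left(\frac a{\sqrt z}\right)^{J-1},\qquad\frac a{\sqrt z}<0.517 .\tag{A6}$$

For $J\geq1$, differentiating $f_h$ gives

$$h_J=-\tfrac45(J+1)\,zr\,(-b)^{J-1}\int_0^1y^J(1-y)^J\,\frac{J+2(J+2)b-2by}{(1+by)^{J+3}}\,dy .\tag{A7}$$

Hence $h_J\geq0$ if $b\geq0$ and $J$ is even. It is also non-negative if $b\leq-J/(2J+2)$. In the remaining cases Eq. (A4) gives

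$$h_J\geq-\tfrac45(J+1)B_J\,z\left(\frac{|b|}{\sqrt r}\right)^{J-1}\frac Kr,\tag{A8}$$

where $K=J+2(J+2)b$ for $b\geq0$ and $K=J-2(J+1)|b|$ for $b<0$. In these cases $|b|/\sqrt r<1$. When $b<0$ we have, more precisely, $b^2/r<J^2/[(2J+2)(J+2)]$ and $K/r\leq J$.

We now treat each spin.

**$J=0$.** Here $z<1$, so $\delta_0\geq0$, and $h_0=4/(5\nu)+8z/5$. Equation (A1) gives $\Phi_0+\frac1{25}\geq(\frac85-\frac1{60}-0.1412)z>0$.

**$J=1$.** Both $\psi$ and $Y$ are convex, by their integral representations. In Eq. (18), replace $\psi$ by its tangent at the upper end $z_1$ of the range. This gives a concave lower bound on $\Phi_1$, which is exact at $z_1$ and equals $\psi(z_1)-z_1\psi'(z_1)+4/(5\nu)$ at $z=0$. The values needed are:

| $\nu$ | $z_1$ | $\psi(z_1)$ | $\psi'(z_1)$ | $Y(\nu z_1)$ | value at $0$ | value at $z_1$ |
|---|---|---|---|---|---|---|
| $9/5$ | $1$ | $-0.841117$ | $-0.5452$ | $0.564178$ | $0.149$ | $-0.02594$ |
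| $7/5$ | $5/3$ | $-1.139814$ | $-0.3698$ | $0.517275$ | $0.048$ | $-0.04448$ |

A concave function is smallest at an end point, which proves the claim.

**$J=2$.** For $b<0$, either $h_2\geq0$, or $r>2/3$ and Eq. (A8) gives
$$h_2\geq-\tfrac4{25}\,z\,|b|(1-3|b|)\,r^{-3/2}\geq-z/40 .$$
For $z\leq5/7$ we combine this with Eqs. (A2) and (A5):

$$120(1+z)\left(\Phi_2+\tfrac1{25}\right)\geq4.8-24.2z+52z^2-36z^4\geq4.8-24.2z+33.6z^2 .$$

The last quadratic has negative discriminant and is therefore positive.

For $5/7\leq z<1$ we have $b\geq0$, so
$$\Phi_2+\tfrac1{25}\geq\tfrac1{25}+\tfrac z{30}+\tfrac3{10}z^2(1-z)-0.067 .$$
The right side is concave there and positive at both ends.

For $z>1$ we have $b=(2+7a)/5\in[2/5,4/3]$. Since $(1+4b-by)(1+by)\geq1+4b$, Eq. (A7) and the equality case of Eq. (A4) give

$$h_2\geq\frac4{25}\,zb\,\frac{1+4b}{(1+b)^2}\geq0.185\,zb .$$

The last step holds because $1+4b-1.16(1+b)^2$ is concave and positive at both ends of the range. Equation (A6) gives $\frac32\delta_2\geq-0.55a$. Therefore
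$$h_2+\tfrac32\delta_2\geq0.074-0.217a+0.259a^2>0 .$$
Finally, $\frac1{25}+\frac z{30}>0.067>\frac14e_2$.

**$J=3$.** We have $\delta_3\geq0$. By Eq. (A8), $h_3\geq-\chi z$, where $\chi=0.016$ for $b<0$ and

$$\chi=\frac4{175}\,\frac{b^2(3+10b)}{(1+b)^2}\qquad(b\geq0),$$

which increases with $b$. With Eq. (A3),

$$\Phi_3+\tfrac1{25}\geq z\,[\Lambda(z)-\chi],\qquad\Lambda=\frac1{25z}+\frac1{12}+\frac{3z-4}{16(1+z)} .$$

The inequality $\Lambda>1/20$ is equivalent to $48-212z+265z^2>0$, which always holds. This covers $b\leq4/5$, where $\chi<0.0497$.

Larger $b$ requires $\nu=7/5$ and $z>9/7$, where $\Lambda$ is increasing. For $9/7<z\leq3/2$ we have $\chi<0.088$ and $\Lambda>0.110$. For $3/2\leq z\leq5/3$ we have $\chi\leq64/525<0.1220$ and $\Lambda\geq0.1225$.

**$J=4$.** If $b<0$, then $z<1$, so $\delta_4\geq0$, and Eq. (A8) gives $h_4\geq-0.004z$. If $b\geq0$, then $h_4\geq0$, and $\frac32\delta_4\geq-0.007z$ by Eq. (A6). In either case
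$$\Phi_4+\tfrac1{25}\geq(0.15-0.1412-0.007)z>0 .$$

**$J\geq5$.** Here $K/r\leq2(J+2)$. Equations (A6) and (A8) give
$$h_J+\tfrac32\delta_J\geq-\left(\tfrac85+\tfrac{21}{20}\right)\frac z{66}>-0.041z .$$
Hence $\Phi_J+\frac1{25}\geq(\frac{28}{120}-0.1412-0.041)z>0$. ∎
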